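# The Cohomology of the Cayley–Klein Lie Algebras in All Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the real Chevalley–Eilenberg cohomology, in every degree, of all the orthogonal Cayley–Klein algebras $so_{\omega_1,\dots,\omega_N}(N+1)$. Up to the cohomology of a reductive subalgebra, it has an explicit basis labelled by the permutations $w$ of $\{0,\dots,N\}$ for which $w(a)-w(a-1)$ is positive and odd whenever $\omega_a\neq0$. The degree of a basis element is the number of inversions of $w$. We also treat tensor coefficients, the unitary and quaternionic families, and the analogous family attached to any root system.

## 1 Introduction

The subject of this paper is the higher cohomology of the Cayley–Klein (CK) algebras. These form an $N$-parameter family of contractions of $so(N+1)$. The family contains the de Sitter, Poincaré, Galilei, Newton–Hooke and Carroll algebras in all dimensions, and also the Galilean algebras of extended objects.

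Classes of degree two describe central extensions, and hence the quasi-invariant Lagrangians of a particle. For an object with $p$ spatial dimensions the corresponding Wess–Zumino terms come from classes of degree $p+2$ [1]. Particular classes of this kind have been found for non-relativistic branes [2] and for galileons [3]. Listing all of them requires the cohomology in all degrees.

For the whole orthogonal family, the second cohomology group was obtained by de Azcárraga, Herranz, Pérez Bueno and Santander [4], who solved the Jacobi identities directly. The unitary and quaternionic families were treated in degree two in [5, 6]. In all degrees, the answer is classical at the two ends of the orthogonal family. If at most one constant vanishes, it follows from Cartan's theory of compact groups and symmetric spaces. If all constants vanish, it is contained in Kostant's theorem [7]. We do not know of a computation covering the intermediate algebras beyond degree two.

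We give such a computation here. It rests on three classical results:

- the Hochschild–Serre spectral sequence [8];
- Kostant's theorem for nilradicals of parabolic subalgebras [7];
- the Cartan–Helgason description of spherical representations [9, 10].

Our contribution is to combine them for this family, which reduces the problem to a parity condition on permutations. For complex groups, a similar use of invariants in nilpotent cohomology occurs in Kostant's work on Schubert cells [11]. The unitary case below is essentially a translation of that work.

The algebras and their block structure are described in sec. 2. Sec. 3 contains the calculation. The results are collected in sec. 4, which can be read directly after sec. 2. Sec. 5 works out the kinematical algebras and all the algebras with $N=4$.

## 2 The CK algebras and their block structure

Let $\omega=(\omega_1,\dots,\omega_N)\in\mathbb R^N$. Put $\omega_{ab}=\omega_{a+1}\cdots\omega_b$ for $0\le a<b\le N$, and $\omega_{aa}=1$. The algebra $so_\omega(N+1)$ is spanned by the matrices
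$$
\Omega_{ab}=e_{ba}-\omega_{ab}\,e_{ab},\qquad a<b, \tag{2.1}
$$
where the $e_{ab}$ are the matrix units [4]. The brackets that can be non-zero are, for $a<b<c$,
$$
[\Omega_{ab},\Omega_{ac}]=\omega_{ab}\Omega_{bc},\qquad
[\Omega_{ab},\Omega_{bc}]=-\Omega_{ac},\qquad
[\Omega_{ac},\Omega_{bc}]=\omega_{bc}\Omega_{ab}. \tag{2.2}
$$
We write $\theta^{ab}$ for the dual basis.

Cut the sequence $0,1,\dots,N$ between $a-1$ and $a$ whenever $\omega_a=0$. This produces consecutive *blocks* $B_1,\dots,B_r$, of sizes $n_1,\dots,n_r$. Let $\mathfrak l=\bigoplus_i gl(n_i)$ be the algebra of block diagonal matrices, and $\mathfrak n$ the algebra of strictly block lower triangular matrices. There are two kinds of generators.

- If $a$ and $b$ lie in different blocks, then $\omega_{ab}=0$ and $\Omega_{ab}=e_{ba}$. These generators span $\mathfrak n$.
- If $a$ and $b$ lie in a block with first element $c$, then $\Omega_{ab}$ is skew for the non-degenerate form $\mathrm{diag}(\omega_{cc},\omega_{c\,c+1},\dots)$ on that block, because $\omega_{ca}\omega_{ab}=\omega_{cb}$. These generators span the orthogonal algebra $so(p_i,q_i)$ of the form, where $p_i+q_i=n_i$.

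Therefore
$$
so_\omega(N+1)=\mathfrak k\ltimes\mathfrak n,\qquad
\mathfrak k=\bigoplus_{i=1}^r so(p_i,q_i)\subset\mathfrak l. \tag{2.3}
$$
This description is well known; see [4] and, in the language of conjugacy limits, [12]. The feature we need is that the action of $\mathfrak k$ on $\mathfrak n$ extends to $\mathfrak l$.

Over $\mathbb C$, conjugation by a diagonal matrix takes $\mathfrak k$ to the standard subalgebra $\bigoplus_i so(n_i,\mathbb C)$ and preserves $\mathfrak n$. In particular $\mathfrak k$ acts semisimply on every rational representation of $GL(N+1)$. This remains true when $\mathfrak k$ has Abelian summands $so(2)$ or $so(1,1)$.

There are two companion families, over $\mathbb K=\mathbb C$ and $\mathbb K=\mathbb H$. They are the real spans of
$$
q\,e_{ba}-\omega_{ab}\,\bar q\,e_{ab}\quad(a<b,\ q\in\mathbb K),
\qquad u\,e_{aa}\quad(u\in\mathbb K,\ \bar u=-u), \tag{2.4}
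$$
and are denoted by $u_\omega(N+1)$ and $sp_\omega(N+1)$. The same argument gives (2.3) for them. The entries of $\mathfrak n$ now lie in $\mathbb K$, and $u(p_i,q_i)$ or $sp(p_i,q_i)$ replaces $so(p_i,q_i)$. The traceless part $su_\omega(N+1)$ satisfies $u_\omega=su_\omega\oplus\mathbb R$.

## 3 Calculation of the cohomology

Cohomology and invariants commute with extension of scalars, so all algebras in this section are complexified.

### 3.1 Separating the reductive part

The following is a standard consequence of [8]. We include the argument because $\mathfrak k$ need not be semisimple.

**Proposition 3.1.** *Let $\mathfrak g=\mathfrak k\ltimes\mathfrak n$ with $\mathfrak k$ reductive, and let $V$ be a finite-dimensional $\mathfrak g$-module. Suppose that $\mathfrak k$ acts semisimply on $\mathfrak n$ and on $V$. Then*
$$
H^*(\mathfrak g,\mathfrak k;V)=H^*(\mathfrak n,V)^{\mathfrak k},\qquad
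H^*(\mathfrak g,V)\cong H^*(\mathfrak k)\otimes H^*(\mathfrak n,V)^{\mathfrak k}. \tag{3.1}
$$
*For trivial $V$, the second isomorphism respects products.*

*Proof.* The relative cochains are the $\mathfrak k$-invariant cochains that vanish when an argument lies in $\mathfrak k$. Restriction to $\mathfrak n$ identifies them with the complex $C^*(\mathfrak n,V)^{\mathfrak k}$. Taking invariants is exact on semisimple modules, which gives the first formula.

The invariant forms $(\Lambda\mathfrak k^*)^{\mathfrak k}$ are closed and map isomorphically onto $H^*(\mathfrak k)$. Pull them back by the homomorphism $\mathfrak g\to\mathfrak k$ and multiply by relative cochains. This gives a chain map
$$
(\Lambda\mathfrak k^*)^{\mathfrak k}\otimes C^*(\mathfrak n,V)^{\mathfrak k}\longrightarrow C^*(\mathfrak g,V). \tag{3.2}
$$
Filter the source by the degree of the first factor, and give the target the Hochschild–Serre filtration for the ideal $\mathfrak n$. On the second pages, (3.2) induces the natural map
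$$
H^p(\mathfrak k)\otimes H^q(\mathfrak n,V)^{\mathfrak k}\longrightarrow H^p\big(\mathfrak k,H^q(\mathfrak n,V)\big).
$$
The module $H^q(\mathfrak n,V)$ is semisimple. A reductive algebra has no cohomology in a non-trivial finite-dimensional simple module, so this map is bijective. Both filtrations are finite, and hence (3.2) is a quasi-isomorphism. It is multiplicative when $V$ is trivial. ∎

### 3.2 The nilpotent part

Let $\mathfrak S$ be the group of permutations of $\{0,\dots,N\}$. For $w\in\mathfrak S$ put
$$
\mathrm{Inv}(w)=\{(a,b):a<b,\ w(a)>w(b)\},\qquad \ell(w)=|\mathrm{Inv}(w)|.
$$
We call $w$ a *shuffle* if it is increasing on each block. Every inversion of a shuffle joins two different blocks. Thus, up to sign, a shuffle defines a form
$$
\theta_w=\bigwedge_{(a,b)\in\mathrm{Inv}(w)}\theta^{ab}\ \in\ \Lambda^{\ell(w)}\mathfrak n^*. \tag{3.3}
$$

We use the lower triangular Borel subalgebras, so that highest weights are weakly increasing sequences. Let $V_\lambda$ be the irreducible $gl(N+1)$-module with integral highest weight $\lambda_0\le\dots\le\lambda_N$, and set $x_a=\lambda_a+a$. In this setting Kostant's theorem [7, Theorem 5.14] reads as follows.

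**Proposition 3.2 (Kostant).** *As an $\mathfrak l$-module,*
$$
H^q(\mathfrak n,V_\lambda)=\bigoplus_{w\ \mathrm{shuffle},\ \ell(w)=q}E_w, \tag{3.4}
$$
*where $E_w$ is irreducible with highest weight*
$$
\mu_a=x_{w(a)}-a,\qquad a=0,\dots,N. \tag{3.5}
$$
*For $\lambda=0$, the $\mathfrak l$-submodule of $\Lambda^q\mathfrak n^*$ generated by $\theta_w$ consists of cocycles and maps isomorphically onto $E_w$. Its highest weight vector is $\theta_w$.*

### 3.3 The invariants

It remains to find the $\mathfrak k$-invariants in (3.4). We use the following cases of the Cartan–Helgason theorem; see [9, Ch. V, Theorem 4.1] and [10, §12.3]. In each case the space of invariants has dimension at most one.

- **(a)** The irreducible $gl(n)$-module with highest weight $\mu$ has a non-zero $so(n)$-invariant if and only if all entries of $\mu$ have the same parity.
- **(b)** The irreducible $gl(2n)$-module with highest weight $(\mu_0,\dots,\mu_{2n-1})$ has a non-zero $sp(2n,\mathbb C)$-invariant if and only if $\mu_{2j}=\mu_{2j+1}$ for all $j$.
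- **(c)** An irreducible module of a semisimple Lie algebra has a non-zero invariant under the fixed algebra of a Chevalley involution if and only if its highest weight is even on every simple coroot.

In (a) the invariants are taken for the Lie algebra, not for the disconnected group $O(n)$. This is why the entries may all be odd.

**Proposition 3.3.** *In the orthogonal family, $\dim H^q(\mathfrak n,V_\lambda)^{\mathfrak k}$ is the number of $w\in\mathfrak S$ with $\ell(w)=q$ such that*
$$
x_{w(a)}-x_{w(a-1)}\ \text{ is positive and odd whenever }\ \omega_a\ne0. \tag{3.6}
$$

*Proof.* The indices $a-1$ and $a$ lie in the same block exactly when $\omega_a\ne0$. The sequence $x$ is strictly increasing, so positivity in (3.6) says that $w$ is a shuffle.

For a shuffle, $E_w$ is an outer tensor product of irreducible $gl(n_i)$-modules. Its $\mathfrak k$-invariants are the tensor product of their $so(n_i)$-invariants. By (a), this space is a line if $\mu_a-\mu_{a-1}$ is even whenever $\omega_a\ne0$, and is zero otherwise. By (3.5),
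$$
\mu_a-\mu_{a-1}=x_{w(a)}-x_{w(a-1)}-1,
$$
which gives the parity condition in (3.6). ∎

### 3.4 The cocycles

Take $\lambda=0$. Let $\pi$ be the projection of $\Lambda\mathfrak n^*$ onto its $\mathfrak k$-invariants along $\mathfrak k\cdot\Lambda\mathfrak n^*$. It is defined over $\mathbb R$ and preserves every $\mathfrak k$-submodule. When all $\omega_a\ge0$, it is the average over $\prod_i SO(n_i)$.

**Proposition 3.4.** *If $w$ satisfies (3.6) for $\lambda=0$, then $\Theta_w:=\pi(\theta_w)$ is a real cocycle whose class spans $E_w^{\mathfrak k}$.*

*Proof.* Regard $E_w$ as a space of cocycles, by Proposition 3.2. Let $\mathfrak b$ be the lower triangular Borel subalgebra of $\mathfrak l$. Formula (2.1) shows that $\mathfrak l=\mathfrak k\oplus\mathfrak b$.

The line through $\theta_w$ is stable under $\mathfrak b$. The Poincaré–Birkhoff–Witt theorem therefore gives
$$
E_w=U(\mathfrak k)\theta_w=\mathbb C\theta_w+\mathfrak k\cdot E_w .
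$$
Applying $\pi$, we obtain $E_w^{\mathfrak k}=\mathbb C\,\pi(\theta_w)$. The left side is non-zero by the proof of Proposition 3.3. ∎

## 4 The cohomology groups of the CK algebras

### 4.1 The orthogonal family

We say that $w\in\mathfrak S$ is *admissible* for $\omega$ if
$$
w(a)-w(a-1)\in\{1,3,5,\dots\}\qquad\text{whenever }\omega_a\neq0 .
$$
Let $P_n(t)$ be the Poincaré polynomial of $so(n)$:
$$
P_{2l+1}=\prod_{j=1}^{l}(1+t^{4j-1}),\qquad
P_{2l}=(1+t^{2l-1})\prod_{j=1}^{l-1}(1+t^{4j-1}).
$$
Propositions 3.1, 3.3 and 3.4 together prove the main result.

**Theorem 4.1.** *Let $\mathfrak g=so_\omega(N+1)$, with arbitrary $N$ and $\omega$, and with block sizes $n_1,\dots,n_r$.*

1. *The classes of the forms $\Theta_w$, for admissible $w$, are a basis of $H^*(\mathfrak g,\mathfrak k;\mathbb R)$. They are also a basis of $H^*(\mathfrak g,\mathbb R)$ as a free module over $H^*(\mathfrak k,\mathbb R)$.*

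2. *The Poincaré polynomial of $\mathfrak g$ is*
$$
P_\omega(t)=A_\omega(t)\prod_{i=1}^rP_{n_i}(t),\qquad
A_\omega(t)=\sum_{w\ \mathrm{admissible}}t^{\ell(w)}. \tag{4.1}
$$

3. *For coefficients in the restriction to $\mathfrak g$ of a tensor representation $V_\lambda$, formula (4.1) holds with admissibility replaced by (3.6).*

The dependence on $\omega$ can be displayed in one formula for the whole family. Put $\delta_a=1$ if $\omega_a=0$, and $\delta_a=0$ otherwise. Let $D(w)$ be the set of $a\in\{1,\dots,N\}$ for which $w(a)-w(a-1)$ is negative or even. Then
$$
A_\omega(t)=\sum_{w\in\mathfrak S}t^{\ell(w)}\prod_{a\in D(w)}\delta_a. \tag{4.2}
$$
Thus each permutation contributes exactly when a prescribed set of constants vanishes.

Suppose that all $\omega_a\ge0$. Then $\prod_iSO(n_i)$ is a maximal compact subgroup of the connected matrix group with Lie algebra $\mathfrak g$. Van Est's theorem [13] identifies continuous real cohomology with Lie algebra cohomology relative to a maximal compact subgroup. Hence $A_\omega$ is the Poincaré polynomial of the continuous cohomology of this group.

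### 4.2 The unitary and quaternionic families

Write $[n]_q!=\prod_{j=1}^n(1+q+\dots+q^{j-1})$. The generating function of the shuffles is the Gaussian multinomial coefficient
$$
M(q)=\sum_{w\ \mathrm{shuffle}}q^{\ell(w)}=\frac{[N+1]_q!}{[n_1]_q!\cdots[n_r]_q!}.
$$

**Theorem 4.2.** *The Poincaré polynomials of $u_\omega(N+1)$ and $sp_\omega(N+1)$ are, respectively,*
$$
M(t^2)\prod_{i=1}^r\prod_{j=1}^{n_i}(1+t^{2j-1}),\qquad
M(t^4)\prod_{i=1}^r\prod_{j=1}^{n_i}(1+t^{4j-1}). \tag{4.3}
$$
*That of $su_\omega(N+1)$ is the first of these divided by $1+t$.*

*Proof.* The double products are the Poincaré polynomials of $\mathfrak k$. By Proposition 3.1, it suffices to compute $H^*(\mathfrak n)^{\mathfrak k}$.

In the unitary case, the complexification of $\mathfrak n$ is a sum of two copies of the complex nilradical of sec. 3.2. By Proposition 3.2 and the Künneth formula, its cohomology is $\bigoplus E_w\otimes E_{w'}$ over pairs of shuffles. The complexification of $\mathfrak k$ is $\bigoplus_i gl(n_i,\mathbb C)$. Up to a diagonal conjugation, it is embedded by $X\mapsto(X,-X^T)$, and so it acts on the summand above as on $E_w\otimes E_{w'}^*$.

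The weights (3.5) are distinct for distinct shuffles. By Schur's lemma there is one invariant if $w=w'$, in degree $2\ell(w)$, and none otherwise.

In the quaternionic case, complexification gives the nilradical in $gl(2N+2,\mathbb C)$ with block sizes $2n_i$, acted on by $\bigoplus_i sp(2n_i,\mathbb C)$. By (b) and (3.5), a shuffle $v$ of these blocks contributes exactly when $v(2a+1)=v(2a)+1$ for all $a$.

There is only one partition of $\{0,\dots,2N+1\}$ into adjacent pairs. Hence $v(2a)=2w(a)$ for a shuffle $w$ of the original blocks, and every such $w$ occurs once. Each inversion of $w$ gives four inversions of $v$, so $\ell(v)=4\ell(w)$. ∎

### 4.3 Arbitrary root systems

Let $\mathfrak s$ be a split real semisimple Lie algebra, with simple roots $\alpha_1,\dots,\alpha_N$, Weyl group $W$ and half-sum of positive roots $\rho$. Choose root vectors such that the Chevalley involution sends $f_\alpha$ to $-e_\alpha$. For a positive root $\alpha=\sum m_i\alpha_i$, put $\omega^\alpha=\prod\omega_i^{m_i}$. Define
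$$
\mathfrak g_\omega=\mathrm{span}\{f_\alpha-\omega^\alpha e_\alpha:\alpha>0\}. \tag{4.4}
$$
If no $\omega_i$ vanishes, this is the fixed algebra of the involution $f_i\mapsto-\omega_ie_i$, $e_i\mapsto-\omega_i^{-1}f_i$. By continuity, it is a subalgebra for every $\omega$.

Type $A_N$ gives (2.1). Types $E_6$, $E_7$ and $E_8$ give families of contractions of $sp(4)$, $su(8)$ and $so(16)$.

Let $I=\{i:\omega_i\neq0\}$, and let $\mathfrak k_I$ be the span of the generators in (4.4) whose roots are supported on $I$.

**Theorem 4.3.** *The Poincaré polynomial of $\mathfrak g_\omega$ is that of $\mathfrak k_I$ multiplied by $\sum t^{\ell(w)}$. The sum runs over the $w\in W$ for which $\langle w\rho,\alpha_i^\vee\rangle$ is positive and odd for every $i\in I$.*

*Proof.* We have $\omega^\alpha=0$ exactly when $\alpha$ is not supported on $I$. Hence $\mathfrak g_\omega=\mathfrak k_I\ltimes\mathfrak n_I^-$, where $\mathfrak n_I^-$ is the nilradical of the negative parabolic subalgebra defined by $I$. Over $\mathbb C$, the algebra $\mathfrak k_I$ is the fixed algebra of a Chevalley involution of the semisimple part of the Levi factor. It is therefore reductive and acts semisimply.

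By Kostant's theorem [7], $H^*(\mathfrak n_I^-)$ has one irreducible Levi summand for each $w$ with $\langle w\rho,\alpha_i^\vee\rangle>0$ for all $i\in I$. This summand has degree $\ell(w)$, and its dual has highest weight $w\rho-\rho$. By (c), it contains an invariant exactly when $\langle w\rho,\alpha_i^\vee\rangle-1$ is even for all $i\in I$. Now apply Proposition 3.1. ∎

### 4.4 Classes produced by contraction

A coboundary may become a non-trivial class in a contraction limit. In degree two this is the pseudo-cohomology mechanism of Aldaya and de Azcárraga [14]. Theorem 4.1 allows these classes to be counted in every degree.

Replace each vanishing $\omega_a$ by $s>0$, and let $d_s$ be the resulting differential. Its ranks are constant for $s>0$. Its spaces of coboundaries and cocycles depend algebraically on $s$, so they have limits $B^q_{\lim}$ and $Z^q_{\lim}$ in the appropriate Grassmannians as $s\to0$. By continuity,
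$$
B_0^q\subset B^q_{\lim}\subset Z^q_{\lim}\subset Z^q_0 .
$$

**Corollary 4.4.** *Define integers $Q_q$ by*
$$
\sum_qQ_qt^q=\frac{P_\omega(t)-P_{N+1}(t)}{1+t}. \tag{4.5}
$$
*Along this contraction, the classes in $H^q(so_\omega(N+1),\mathbb R)$ that are limits of coboundaries form a subspace of dimension $Q_{q-1}$. Those that are limits of cocycles form a subspace of codimension $Q_q$.*

*Proof.* Put $R_q=\mathrm{rank}\,d_s^q-\mathrm{rank}\,d_0^q$. Then $\dim B^q_{\lim}/B_0^q=R_{q-1}$ and $\dim Z_0^q/Z^q_{\lim}=R_q$. The $q$-th Betti number therefore increases by $R_{q-1}+R_q$ at $s=0$. For $s>0$ the Poincaré polynomial is $P_{N+1}$, so $R_q=Q_q$. ∎

## 5 Examples

It is convenient to picture a shuffle as a word whose letter in position $w(a)$ names the block containing $a$. The word is admissible when any two consecutive occurrences of the same letter are separated by an even number of letters.

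### 5.1 Kinematical algebras in $n+1$ dimensions

**Poincaré**, with blocks $(1,n+1)$. The single letter must stand at one end of the word, so
$$
A=1+t^{n+1}.
$$

In the next three cases there is a block of size $n$ and two other positions. These two positions must be adjacent or be the two ends of the word.

**Galilei**, with blocks $(1,1,n)$. The positions $\{j,j+1\}$ give $2j$ inversions, and the two ends give $n$. Exchanging the two single letters adds one. Hence
$$
A=(1+t)\Big(t^n+\sum_{j=0}^nt^{2j}\Big). \tag{5.1}
$$

**Newton–Hooke**, with blocks $(2,n)$. The two positions now carry the same letter, so the two ends are allowed only for even $n$:
$$
A=\frac{1+(-1)^n}{2}\,t^n+\sum_{j=0}^nt^{2j}. \tag{5.2}
$$

**Carroll**, with blocks $(1,n,1)$. Each of the $n+1$ adjacent pairs gives degree $n$ or $n+1$, according to the order of the two single letters. The two ends give degree $0$ or $2n+1$. Hence
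$$
A=1+(n+1)(t^n+t^{n+1})+t^{2n+1}. \tag{5.3}
$$

For the Galilei algebra with $n=2$, the coefficient of $t^2$ is $2$ in $A$ and $3$ in $P_\omega=(1+t)A$. This recovers the known difference between the central extensions of the planar Galilei group and those of its algebra.

### 5.2 Galilean branes

The Galilean algebra of a $p$-brane with $d$ transverse directions has blocks $(1,p+1,d)$. Denote the three letters by $*,x,y$. The degree of a word is the number of letters before $*$, plus the number of pairs in which a $y$ precedes an $x$.

The letter $*$ cannot separate two equal adjacent letters. If it stands between two runs, each of these runs must have odd length unless it reaches an end of the word. All other runs that are interior after deleting $*$ must have even length.

Call a word *doubled* if it is a product of factors $xx$ and $yy$. The admissible words are then exactly the words with the prescribed content that have one of the forms
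$$
*\,\epsilon D\epsilon',\qquad \epsilon D\epsilon'\,*,\qquad
\epsilon D\,x{*}y\,D'\epsilon',\qquad \epsilon D\,y{*}x\,D'\epsilon'.
$$
Here $D$ and $D'$ are doubled, and each of $\epsilon,\epsilon'$ is empty or a single letter $x$ or $y$. Each word is counted once. For example, $x^py{*}xy^{d-1}$ gives a non-zero class in the Wess–Zumino degree $p+2$.

### 5.3 All algebras with $N=4$

Reversing the order of the blocks does not change the polynomials, so ten cases suffice. The last column of the table agrees with the dimensions found in [4].

| Blocks | $\prod_i P_{n_i}$ | $A_\omega(t)$ | $\dim H^2$ |
|---|---|---|---|
| $(5)$ | $(1+t^3)(1+t^7)$ | $1$ | 0 |
| $(1,4)$ | $(1+t^3)^2$ | $1+t^4$ | 0 |
| $(2,3)$ | $(1+t)(1+t^3)$ | $1+t^2+t^4+t^6$ | 1 |
| $(1,1,3)$ | $1+t^3$ | $(1+t)(1+t^2+t^3+t^4+t^6)$ | 1 |
| $(1,3,1)$ | $1+t^3$ | $1+4t^3+4t^4+t^7$ | 0 |
| $(1,2,2)$ | $(1+t)^2$ | $1+3t^2+t^3+2t^4+t^5+3t^6+t^8$ | 4 |
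| $(2,1,2)$ | $(1+t)^2$ | $1+2t^2+t^3+4t^4+t^5+2t^6+t^8$ | 3 |
| $(1,1,1,2)$ | $1+t$ | $[3]_t!\,(1+2t^2+2t^4+t^6)$ | 6 |
| $(1,1,2,1)$ | $1+t$ | $(1+t)(1+4t^2+3t^3+2t^4+3t^5+4t^6+t^8)$ | 5 |
| $(1,1,1,1,1)$ | $1$ | $[5]_t!$ | 9 |

**Table I.** The Poincaré polynomial of $so_\omega(5)$ is the product of the second and third columns.

## 6 Concluding remarks

We have determined the Betti numbers of all orthogonal, unitary and quaternionic CK algebras, together with a basis of cocycles in the orthogonal case. The Betti numbers depend only on which constants vanish. The unitary and quaternionic answers are products, while the orthogonal answer is governed by the parity condition in (4.2).

Two questions are not settled here. First, we have not computed the structure constants of the products $\Theta_w\wedge\Theta_{w'}$. Second, Theorem 4.1 does not cover adjoint coefficients, since the adjoint module of a contracted algebra is not in general the restriction of a $gl(N+1)$-module. The deformation theory of the family therefore needs a further argument.
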